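\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theo]{Question}

\def\leq{\leqslant}\def\geq{\geqslant}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}
\def\A{\mathbb A}\def\K{\mathbb K}\def\O{\mathcal O}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cB{\mathcal B}\def\cY{\mathcal Y}\def\cT{\mathcal T}\def\cI{\mathcal I}
\def\cR{\mathcal R}\def\cV{\mathcal V}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}\def\fb{\mathfrak b}
\def\Fil{\mathrm{Fil}}\def\GL{\mathrm{GL}}\def\st{\mathrm{st}}
\def\LR{(\mathrm{LR}_{\mathbf d})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Hodge--Tate weights, monodromy and tame inertia\\
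of semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\bigskip\noindent\hrulefill

\section{Introduction}

Throughout, $K$ is a complete discretely valued field of characteristic $0$,
with perfect residue field $k$ of characteristic $p$ and absolute ramification
index $e$. We write $W=W(k)$ and $K_0=W[1/p]$, and $I\subset G_K$ for the
inertia group. We choose a uniformiser $\pi$, with Eisenstein polynomial
$E(u)=\prod_{a=1}^e(u-\pi_a)$, and a finite extension $F\subset\bar K$ of
$\Q_p$.

Let $V$ be a semi-stable $F$-linear representation of $G_K$ of dimension $d$.
We compare three of its invariants. The first two are read on the
$d$-dimensional space $D=D_\st(V^*)\otimes_{K_0\otimes F}\bar K$.
\begin{itemize}
\item Each embedding $\pi\mapsto\pi_a$ gives a Hodge filtration on $D$. Its
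jumps form a $d$-tuple $h^a$ of \emph{Hodge--Tate weights}. If $F=\Q_p$, all
the $h^a$ are equal to one tuple $h=(h_1\leq\dots\leq h_d)$. The weights are
\emph{regular} if each $h^a$ has distinct entries.
\item Let $\mathbf d=(d_1,\dots,d_m)$ have sum $d$. The monodromy operator $N$
is \emph{of type $\mathbf d$} if there is a flag
$0=D_0\subset\dots\subset D_m=D$ with $\dim D_j/D_{j-1}=d_j$ and
$ND_j\subset D_{j-1}$. One can always take $D_j=\ker N^j$.
\item Let $\theta_n:I\to\bar k^\times$ be the character given by the action on
$\pi^{1/(p^n-1)}$. A continuous character $I\to\bar k^\times$ can be written
$\theta_n^{b_0+pb_1+\dots+p^{n-1}b_{n-1}}$ with $0\leq b_j\leq p-1$, not all
equal to $p-1$, and we call $b_0$ its weight. The semi-simplified reduction of
$V$, extended to $\bar k$ and restricted to $I$, is a sum of $d$ characters.
Their weights $\iota=(\iota_1\leq\dots\leq\iota_d)$ are the \emph{tame inertia
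weights}. For $F=\Q_p$ they are those of Serre.
\end{itemize}

We assume once and for all that the Hodge--Tate weights lie in $[0,r]$ with
$er<p-1$. For $F=\Q_p$, Caruso and Savitt \cite[Th.~1.1]{CS} proved that
\begin{equation}\label{eq:CS}
e(h_1+\dots+h_j)\leq\iota_1+\dots+\iota_j\qquad(1\leq j\leq d),
\end{equation}
with equality for $j=d$, and they showed that this can fail when $er=p-1$. If
$e=1$ and $N=0$, much more is true: $\iota=h$, by Fontaine and Laffaille
\cite{FL}. Our aim is to find the bound which corresponds to each Jordan type
of $N$.

Write $\Sigma_\lambda$ for the irreducible algebraic representation of $\GL_d$
in characteristic $0$ with extremal weight $\lambda\in\Z^d$, and
$\Sigma^M_\lambda$ for that of $M=\GL_{d_1}\times\dots\times\GL_{d_m}$.
Consider the following Littlewood--Richardson condition.
\begin{itemize}
\item[$\LR$] For some permutation $\tau$ of the tuple $\iota$, the
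representation $\Sigma^M_\tau$ occurs in
$(\Sigma_{h^1}\otimes\dots\otimes\Sigma_{h^e})|_M$.
\end{itemize}
By the Kempf--Ness theorem and saturation \cite{KT}, it has a concrete meaning,
which the proofs will not use: \emph{there are Hermitian matrices
$H_1,\dots,H_e$ with spectra $h^1,\dots,h^e$ such that the eigenvalues of the
diagonal blocks of sizes $d_1,\dots,d_m$ of $H_1+\dots+H_e$ are, taken
together, $\iota_1,\dots,\iota_d$.}

\begin{theo}\label{theo:main}
Let $V$ be as above, with monodromy of type $\mathbf d$. If the Hodge--Tate
weights are regular, then $\LR$ holds. Moreover, there is a constant
$p_0(d,e,r)$ such that for $p>p_0(d,e,r)$ it holds for arbitrary Hodge--Tate
weights in $[0,r]$.
\end{theo}

For $\mathbf d=(1,\dots,1)$, which puts no condition on $N$, the condition says
that $\iota$ is a weight of the tensor product. This is exactly \eqref{eq:CS},
and every other $\LR$ implies it. For $\mathbf d=(d)$ and $e=1$ we get
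$\iota=h$. If $e=1$ and $N$ has rank one, we find that, after one of them is
deleted, the tame inertia weights interlace the Hodge--Tate weights. One may
also take for $d_j$ the number of Frobenius slopes in $[j-1,j)$, since $N$
lowers slopes by one. The theorem then relates the Hodge, Newton and tame
inertia polygons, without assuming that two of them touch as in
\cite[Th.~1.2]{CS}.

The next result shows that the condition cannot be improved when the tame
inertia weights are not too close to one another.

\begin{theo}\label{theo:converse}
Suppose that $k$ is finite and that $d_1\geq\dots\geq d_m$. Let
$h^1,\dots,h^e$ be regular tuples in $[0,r]$, and let $\iota$ satisfy
$\iota_{j+1}-\iota_j\geq2e(d-1)$ for all $j$. Then $\LR$ holds if and only if,
for some $F$, there is a semi-stable $V$ with Hodge--Tate weights $(h^a)$, tame
inertia weights $\iota$, and $\dim\ker N^j/\ker N^{j-1}=d_j$ for all $j$.
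\end{theo}

We have not been able to treat irregular weights for $p\leq p_0$ in
Theorem~\ref{theo:main}, and our $p_0$ is not explicit. The following weaker
statement needs neither regularity nor $p>p_0$.

\begin{theo}\label{theo:all}
If $V$ has monodromy of type $\mathbf d$, the restrictions to $M$ of
$\Sigma_\iota$ and of $\Sigma_{h^1}\otimes\dots\otimes\Sigma_{h^e}$ have a
common irreducible constituent. In particular, if $e=1$ and $N$ has rank $s$,
then $h_j\leq\iota_{j+s}$ and $\iota_j\leq h_{j+s}$ for $1\leq j\leq d-s$.
\end{theo}

The earlier results that we know are of three kinds. Those which apply to all
semi-stable representations ignore $N$. This is the case of \eqref{eq:CS}, and
of the dominance bounds in arbitrary weight that come from Breuil--Kisin
modules \cite{LWE,CN}. The finer general results assume $N=0$: see Bartlett
\cite{Ba1} for unramified $K$ and $r\leq p$, and Bhatt, Gee and Kisin
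\cite{BGK} for unramified $K$ and all weights. Finally, for $N\neq0$ there are
explicit computations in dimensions $2$ and $3$, such as \cite{BM,HP,Pa}. The
closest work in method is that of Bartlett \cite{Ba2}, who studies the case
$N=0$ of the degeneration of \S\ref{subsec:family} and relates it to tensor
product multiplicities. Bounding the dimension of a special fibre by a
monodromy condition is an idea that we take from \cite{Ba2} and \cite{LLLM}.
What is new here is the role of the Jordan type of $N$.

Section~\ref{sec:breuil} translates the problem into one about matrices of
polynomials. Theorems~\ref{theo:all} and~\ref{theo:main} are proved in
Section~\ref{sec:position}. The main point is that $N$ can be moved into a
prescribed Borel subalgebra without changing the reduction.
Section~\ref{sec:examples} constructs the representations of
Theorem~\ref{theo:converse}.

\section{Breuil's theory}\label{sec:breuil}

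\subsection{Strongly divisible modules and their reductions}\label{subsec:recall}

Let $S$ be the $p$-adic completion of the divided power envelope of $W[u]$
along $E$. It has a filtration, a Frobenius $\phi$ with $\phi(u)=u^p$, and an
evaluation map $x\mapsto x(0)\in W$. The element $c=\phi(E)/p$ is a unit, and
$\phi(\Fil^rS)\subset p^rS$. Put $S_F=S\otimes_{\Z_p}\O_F$,
$W_F=W\otimes_{\Z_p}\O_F$ and $\partial=d/du$.

A \emph{strongly divisible module} is a finite free $S$-module $\cM$ with
\begin{itemize}
\item a submodule $\Fil^r\cM\supset\Fil^rS\cdot\cM$ such that $\cM/\Fil^r\cM$
has no $p$-torsion;
\item a semi-linear map $\phi$ such that $\phi(\Fil^r\cM)$ generates $p^r\cM$;
\item a derivation $\nabla$ over $u\partial$ (the opposite of Breuil's $N$)
such that $\nabla\phi=p\phi\nabla$ and $E\nabla(\Fil^r\cM)\subset\Fil^r\cM$.
\end{itemize}
By \cite[Th.~2.3.5]{Liu}, the functor $T_\st$ is an anti-equivalence between
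these modules and the stable lattices in semi-stable representations with
weights in $[0,r]$. A stable $\O_F$-lattice in $V$ thus gives a module $\cM$
with an action of $\O_F$. It is free of rank $d$ over $S_F$, by Nakayama's
lemma, because $\cM\otimes_SW$ is free of rank $d$ over $W_F$.

We need the following results of Caruso
\cite[Cor.~3.5.7, Th.~4.3.2, Th.~5.2.2]{Ca}, valid for $er<p-1$. The reductions
of strongly divisible modules to $k[u]/u^{ep}$ lie in an abelian category whose
objects have finite length, and on which $T_\st$ is exact and compatible with
reduction. Subobjects are direct summands as modules, are stable under
$\nabla$, and carry the induced filtration. If $k=\bar k$, a simple object has
a basis $(x_j)_{j\in\Z/n}$ such that $\Fil^r$ is spanned by elements
$u^{n_j}x_j$, which the divided Frobenius sends to $x_{j+1}$. Its endomorphism
field is $\F_{p^n}$, and $T_\st$ takes it to a character
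$I\to\F_{p^n}^\times$. If $\F_{p^n}$ is embedded in $k$ by its action on $x_j$,
this character has weight $er-n_j$.

\subsection{From modules to matrices of polynomials}

Let $J=\{x\in\Fil^rS_F: x(0)=0\}$. Evaluation at $0$ sends $\Fil^rS$ into
$p^rW$, so that $S_F/J=W_F[u]/(uE^r)$.

\begin{lemma}\label{lem:gauge}
Let $\Gamma_1,\Gamma_2\in M_d(S_F)$ have nilpotent constant terms, and let
$g\in\GL_d(W_F)$ satisfy $\Gamma_1(0)g=g\Gamma_2(0)$. There is a unique
$\Phi\in M_d(W_F[u])$ of degree $\leq er$ such that
\[\Phi(0)=g,\qquad u\partial\Phi+\Gamma_1\Phi\equiv\Phi\Gamma_2\pmod J.\]
It is invertible over $S_F$, and $\Phi\bmod p^n$ depends only on the data
modulo $p^n$.
\end{lemma}

\begin{proof}
Identify $uW_F[u]/(uE^r)$ with the polynomials of degree $\leq er$ without
constant term. On matrices of such polynomials, consider the operator
$\Psi\mapsto u\partial\Psi+\Gamma_1\Psi-\Psi\Gamma_2$. Modulo $p$ it is
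triangular for the $u$-adic filtration, and on the coefficient of $u^j$ it acts
as $j$ plus a nilpotent operator. Since $1\leq j\leq er<p$, it is bijective.
We apply this to $\Psi=\Phi-g$.
\end{proof}

Call a basis of $\cM$ \emph{normalised} if the matrix $\cN$ of $\nabla$
satisfies $\cN\equiv\cN(0)\pmod J$. Such bases exist: apply the lemma to
$(\Gamma_1,\Gamma_2,g)=(\cN,\cN(0),1)$. Fix one, and extend scalars along the
multiplication map $W_F\to\O_{\bar K}$. Then $\cN(0)$ gives a matrix
$N\in M_d(\O_{\bar K})$, which has the Jordan type of the monodromy on $D$. The
quotient $\cM/\Fil^rS\cdot\cM$ becomes $\Lambda/E^r\Lambda$, where
$\Lambda=\O_{\bar K}[u]^d$. Let $L\subset\Lambda$ be the preimage of $\Fil^r$.
Then $\Lambda/L$ is free over $\O_{\bar K}$, and
\begin{equation}\label{eq:griffiths}
E\,(u\partial+N)L\subset L .
\end{equation}
By \cite[Prop.~3.3]{CS}, the elementary divisors of $L$ over
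$\bar K[[u-\pi_a]]$ have exponents $\lambda^a=r-h^a$. A bar will denote
reduction to $\bar k$.

\begin{prop}\label{prop:flag}
There is a complete flag in $\bar k^d$, stable under $\bar N$, for which the
graded pieces of $\bar L$ are $u^{\mu_1}\bar k[u],\dots,u^{\mu_d}\bar k[u]$,
where $\mu$ is a permutation of $er-\iota$.
\end{prop}

\begin{proof}
We may suppose $r>0$. Enlarging $k$ and $F$ changes nothing. So we may assume
that $k=\bar k$, and that the residue field $\F$ of $F$ contains the
endomorphism fields of the simple constituents of the reduction of $\cM$. A
Jordan--H\"older series of $\cM\otimes_{S_F}(k[u]/u^{ep}\otimes\F)$ by
$\F$-stable subobjects then has graded pieces of the form
$\cM_0\otimes_{\F_{p^n}}\F$, with $\cM_0$ simple. These have rank one over
$k[u]/u^{ep}\otimes\F$. We obtain a complete flag of direct summands of
$\bar\Lambda/u^{er}$, stable under $u\partial+\bar N$. By
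\S\ref{subsec:recall}, the graded pieces of $\bar L$ for this flag are the
stated ones.

On $\bar\Lambda/u^{er}$, the semi-simple part of $u\partial+\bar N$ is
$u\partial$, whose eigenvalues $0,\dots,er-1$ are distinct in $\bar k$. Hence
our summands are graded and stable under $\bar N$. A graded direct summand is
generated in degree $0$, so the flag comes from $\bar k^d$.
\end{proof}

\subsection{From matrices of polynomials to modules}

\begin{prop}\label{prop:construct}
Let $N\in M_d(W_F)$ be nilpotent, and let $A\in M_d(W_F[u])$. Suppose that
$A^*=E^rA^{-1}$ and $C=EA^{-1}(u\partial A+NA)$ lie in $M_d(W_F[u])$, and that
for some $g\in\GL_d(W_F)$
\begin{equation}\label{eq:frob}
N=c(0)^{-1}\,g\,\phi(C(0))\,g^{-1}.
\end{equation}
Then $\cM=S_F^d$, with $\Fil^r\cM=A\cM+\Fil^rS\cdot\cM$, has a structure of
strongly divisible module for which the standard basis is normalised and
$\cN(0)=N$.
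\end{prop}

\begin{proof}
The quotient $\cM/\Fil^r\cM$ is the cokernel of $A$ on $W_F[u]^d$. It has no
$p$-torsion because $A$ is injective modulo $p$. We look for $\phi$ with matrix
$c^{-r}\Phi\,\phi(A^*)$, where $\Phi\in\GL_d(S_F)$, so that $\phi$ sends the
columns of $A$ to those of $p^r\Phi$. We look for $\nabla$ with matrix
$\cN\equiv N\pmod J$, so that $E\nabla$ preserves $\Fil^r\cM$. Evaluated on the
columns of $A$, the remaining axiom $\nabla\phi=p\phi\nabla$ becomes
\[u\partial\Phi+\cN\Phi=\Phi\,\Gamma(\cN),\qquad
\Gamma(\cN)=c^{-1}\phi(C)+p\,c^{-r}\phi(A^*)\,\frac{\phi(\cN-N)}{p^r}\,\phi(A).\]
Given $\cN$, condition \eqref{eq:frob} allows us to apply
Lemma~\ref{lem:gauge} to $(N,\Gamma(\cN),g)$. We get a matrix $\Phi$, and
$\cN^+=(\Phi\,\Gamma(\cN)-u\partial\Phi)\Phi^{-1}$ is congruent to $N$ modulo
$J$. Because of the factor $p$ in $\Gamma(\cN)$, the map $\cN\mapsto\cN^+$ is a
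$p$-adic contraction. Its fixed point solves the equation.
\end{proof}

\section{Position of the tame inertia weights}\label{sec:position}

From now on we work with the partitions $\lambda^a=r-h^a$ and $\mu=er-\iota$.
Passing from $(h^a,\iota)$ to $(\lambda^a,\mu)$ amounts to dualising and
twisting by a power of the determinant. It therefore preserves $\LR$ and the
conclusion of Theorem~\ref{theo:all}. We put
$\Pi=\Sigma_{\lambda^1}\otimes\dots\otimes\Sigma_{\lambda^e}$.

\subsection{A family of lattices}\label{subsec:family}

\subsubsection*{Nilpotent orbits}

Let $G=\GL_d$ and $\fg=M_d$. Let $B$ be the upper triangular subgroup, and
let $\fn$, $\fn^-$, $\fb^-$ be the strictly upper, strictly lower and lower
triangular matrices. Put $\gamma=\sum_{j<j'}d_jd_{j'}$. For $\xi\in\A^m$, let
$\mathcal S_\xi$ be the closed set of those $N\in\fg$ for which there is a flag
$\cF$ with $\dim\cF_j/\cF_{j-1}=d_j$ and $(N-\xi_j)\cF_j\subset\cF_{j-1}$.

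The following facts are classical, and hold in any characteristic (see
\cite{Ja}). The set $\mathcal S_\xi$ is irreducible of dimension $2\gamma$. The
set $\mathcal S_0$ is the closure of a nilpotent orbit $\Omega$, and is
resolved by the cotangent bundle $T^*(G/P)$ of the variety of flags $\cF$. If
$d_1\geq\dots\geq d_m$, then $\Omega$ is defined by
$\dim\ker N^j/\ker N^{j-1}=d_j$. Finally, every nilpotent orbit $\Omega_1$
satisfies
\begin{equation}\label{eq:half}
\dim(\Omega_1\cap\fn)=\tfrac12\dim\Omega_1 .
\end{equation}

\subsubsection*{Lattices}

For any ring $R$ we write $\Lambda=R[u]^d$, with basis
$\varepsilon_1,\dots,\varepsilon_d$. A \emph{lattice} is an $R[u]$-submodule
$L\subset\Lambda$ such that $\Lambda/L$ is finite locally free over $R$.
Lattices are parametrised by a Quot scheme $Q$ over $\Z$. For
$\nu\in\mathbb N^d$, let $\Lambda_{<\nu}$ be the span of the
$u^n\varepsilon_i$ with $n<\nu_i$, and let $w_\nu$ be the exterior product of
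these vectors. Let $Q_\nu\subset Q$ be the open set on which
$\Lambda=L\oplus\Lambda_{<\nu}$. A lattice in $Q_\nu$ has a \emph{canonical
basis}, whose $j$-th vector lies in $u^{\nu_j}\varepsilon_j+\Lambda_{<\nu}$.
Inspection of this basis shows that
\begin{equation}\label{eq:scale}
\lim_{s\to0}\ \{s^\nu x(u/s):x\in L\}=u^\nu\Lambda\qquad(L\in Q_\nu).
\end{equation}
If $\nu$ is a partition, then $B$ preserves $\Lambda_{<\nu}$ and $Q_\nu$, and
$w_\nu$ is a highest weight vector of weight $\nu$.

Let $t_1,\dots,t_e$ be distinct non-zero elements of a field of
characteristic $0$, and let $N\in\fg$. Put $E_t=\prod_a(u-t_a)$ and
$\nabla=u\partial+N$. Let $\mathrm{Fl}$ be the variety of $e$-tuples $\cG$ of
increasing filtrations $(\cG^a_n)_{n\geq0}$ of the standard representation,
where $\cG^a_n$ has codimension $\#\{i:\lambda^a_i>n\}$. Let
$\delta=\dim\mathrm{Fl}$; for regular weights, $\delta=e\binom d2$. Define
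\[L(t,N,\cG)=\bigl\{x\in\Lambda:\ \text{for all $a,n$, the coefficient of
$(u-t_a)^n$ in $(u/t_a)^Nx$ lies in $\cG^a_n$}\bigr\},\]
where $(u/t_a)^N$ is expanded as a binomial series at $t_a$.

These are exactly the lattices which contain $E_t^r\Lambda$, have exponents
$\lambda^a$ at $t_a$, and are stable under $E_t\nabla$. Indeed, $(u/t_a)^N$
transforms $\nabla$ into $u\partial$, and a formal lattice at $t_a$ is stable
under $(u-t_a)\partial$ if and only if it is graded.

\subsubsection*{The degeneration}

Let $\cB$ be an integral scheme with a map $(t,\xi):\cB\to\A^e\times\A^m$.
Assume that its generic point has characteristic $0$, and that the $t_a$ are
distinct and non-zero there. Over this point, the pairs $(N,L(t,N,\cG))$ with
$N\in\mathcal S_\xi$ and $\cG\in\mathrm{Fl}$ form a closed, geometrically
irreducible subvariety of $\fg\times Q$ of dimension $2\gamma+\delta$. Let
$X_\cB$ be its closure in $\cB\times\fg\times Q$. It is stable under $G$. When
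$\cB=\A^e_\Z$ and $\xi=0$, we simply write $X$.

For a point of $X_\cB$, let $\Theta$ be the endomorphism of $L/uL$ induced by
$E_t\nabla$. Generically it is conjugate to $E_t(0)N$. Hence every fibre of
$X_\cB$ at which $t=0$ and $\xi=0$ is contained in
\[\cY=\{(N,L):\ u^{er}\Lambda\subset L,\ \ u^e\nabla L\subset L,\ \
N\in\overline\Omega,\ \ \Theta\in\overline\Omega\}.\]
We denote by $x_\mu$ the point $(N,L)=(0,u^\mu\Lambda)$ above $t=0$, $\xi=0$.

\begin{lemma}\label{lem:point}
If $V$ has monodromy of type $\mathbf d$, then $x_\mu\in X(\F_p)$.
\end{lemma}

\begin{proof}
By \eqref{eq:griffiths}, $((\pi_a),N,L)$ is an $\O_{\bar K}$-point of $X$. It
reduces to $(0,\bar N,\bar L)$. Use $G$ to make the flag of
Proposition~\ref{prop:flag} standard. Then $\bar N\in\fn$, and $\bar L$ has an
upper triangular basis matrix whose diagonal is a permutation of $u^\mu$. Take
the limit under a cocharacter which contracts $\fn$, and permute the
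coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{theo:all}}

\begin{lemma}\label{lem:det}
Suppose that $L(t,N,\cG)\in Q_\mu$ for some $\cG$. Then there is a linear map
$\Sigma_\mu\to\Pi$ which commutes with the centraliser of $N$ in $G$ and does
not kill the highest weight vector.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the direct sum, over $a$ and $n$, of the tautological
quotient bundles by $\cG^a_n$ on $\mathrm{Fl}$. Its rank is $|\mu|$, and
$H^0(\mathrm{Fl},\det\mathcal E)=\Pi$ by the Borel--Weil theorem. Taking
coefficients of $(u/t_a)^Nx$ defines a surjection
$\Lambda\otimes\O_{\mathrm{Fl}}\to\mathcal E$, whose kernel at $\cG$ is
$L(t,N,\cG)$. It commutes with the centraliser of $N$, and so does the induced
map $\bigwedge^{|\mu|}\Lambda\to\Pi$. The image of $w_\mu$ does not vanish at
$\cG$, and $w_\mu$ generates a copy of $\Sigma_\mu$.
\end{proof}

By Lemma~\ref{lem:point}, the open condition $L\in Q_\mu$ holds at some point
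$(t,N,L(t,N,\cG))$ of the generic fibre of $X$. Choose a flag $\cF$ of type
$\mathbf d$ with $N\cF_j\subset\cF_{j-1}$, and split it. For $\xi\in\A^m$, let
$\xi$ also denote the operator equal to $\xi_j$ on the $j$-th summand. For
general $\xi$ we still have $L(t,N+\xi,\cG)\in Q_\mu$. The matrix $N+\xi$ is
killed by $\prod_j(T-\xi_j)$, so it is conjugate to $\xi$, and its centraliser
is conjugate to $M$. Lemma~\ref{lem:det} gives $\Hom_M(\Sigma_\mu,\Pi)\neq0$.

If $N$ has rank $s$, we can take $d_1=d-s$. For $e=1$, the representations
$\Sigma_h$ and $\Sigma_\iota$ then have a common constituent
$(\nu_1\leq\dots\leq\nu_{d-s})$ under $\GL_{d-s}$. The branching rule gives
$h_j\leq\nu_j\leq h_{j+s}$ and $\iota_j\leq\nu_j\leq\iota_{j+s}$. This proves
Theorem~\ref{theo:all}. \qed

\subsection{Proof of Theorem \ref{theo:main}}

We shall repeat this argument with $N$ upper triangular. To make that possible,
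we first bound the dimension of the locus $N\in\fn$ in the special fibre.

\subsubsection*{First step: the dimension bound for regular weights}

\begin{prop}\label{prop:dim}
Work over an algebraically closed field $\kappa$ of characteristic $p>er$, and
let $\Omega_1,\Omega_2\subset\overline\Omega$ be two orbits. The locus in $\cY$
where $N\in\Omega_1$ and $\Theta\in\Omega_2$ has dimension at most
\[e\tbinom d2+\tfrac12\dim\Omega_1+\tfrac12\dim\Omega_2 .\]
Consequently $\dim\cY\leq e\binom d2+2\gamma$ and
$\dim(\cY\cap\{N\in\fn\})\leq e\binom d2+\gamma$.
\end{prop}

\begin{proof}
Fix the exponents $er\geq\nu_1\geq\dots\geq\nu_d\geq0$ of $L$. Put
$\nu_{ij}=\nu_i-\nu_j$ and $n=er+1$. Write $L=gu^\nu\Lambda$ with
$g\in G(\kappa[u]/u^n)$. For given $L$, the possible $g$ form a variety of
dimension $nd^2-\sum_{i<j}\nu_{ij}$. Put
\[\cN=g^{-1}Ng+g^{-1}u\partial g\in M_d(\kappa[u]/u^n).\]
The pair $(g(0),\cN)$ determines $N$. It then determines $g$ coefficient by
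coefficient, because $N$ is nilpotent and $1,\dots,er$ are invertible.

The condition $u^e\nabla L\subset L$ says that $\cN_{ij}$ is divisible by
$u^{\max(0,\nu_{ij}-e)}$. It defines a linear space of dimension
$nd^2-\sum_{i<j}\max(0,\nu_{ij}-e)$. In the basis $gu^\nu$, the entry
$\Theta_{ij}$ is the coefficient of $u^{\nu_{ij}-e}$ in $\cN_{ij}$. So on this
space the linear map $\cN\mapsto(\cN(0),\Theta)$ has rank $d^2$. Its image has
one coordinate for each $(i,j)$: it is $\cN(0)_{ij}$ if $\nu_{ij}<e$, it is
$\cN(0)_{ij}=\Theta_{ij}$ if $\nu_{ij}=e$, and it is $\Theta_{ij}$ if
$\nu_{ij}>e$. All other entries vanish. Let $\mathcal P$ be the intersection of
this image with $\Omega_1\times\Omega_2$. Adding up, we find that our stratum
has dimension at most
\[\sum_{i<j}\min(e,\nu_{ij})+\dim\mathcal P .\]

Let $b$ be the number of pairs $i<j$ with $\nu_{ij}<e$. The matrix $\Theta$
lies in $\Omega_2\cap\fn$. Once $\Theta$ and $b$ further coordinates are fixed,
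$\cN(0)$ lies in a fibre of $\overline\Omega_1\to\fg/\fb^-$. This map commutes
with homotheties, so by semi-continuity no fibre is larger than the central
one, $\overline\Omega_1\cap\fn^-$. By \eqref{eq:half},
\[\dim\mathcal P\leq\tfrac12\dim\Omega_2+b+\tfrac12\dim\Omega_1 .\]
Since $\sum_{i<j}\min(e,\nu_{ij})+b\leq e\binom d2$, the first assertion
follows. The locus under study is fibred $G$-equivariantly over $\Omega_1$. By
\eqref{eq:half}, imposing $N\in\fn$ therefore lowers its dimension by
$\frac12\dim\Omega_1$. This gives the last assertion.
\end{proof}

\subsubsection*{Second step: the dimension bound in characteristic zero}

For irregular weights we have $\delta<e\binom d2$, and the preceding bound is
too weak. Over $\C$ we use instead the symplectic form $\omega$ of $\Omega$,
given at $N$ by $\omega([b,N],v)=\tr(bv)$.

Let $O=\C[[z]]$ and $\K=\C((z))$. Let $(t,N,L)\in X(O)$, with the $t_a$
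distinct and non-zero and with $N\in\Omega(\K)$. We let $\nabla$ act on
matrices by $u\partial+\operatorname{ad}N$. All $\Hom$ and $\End$ are taken
over $O[u]$. Let $\cT$ be the $O$-module of pairs $(v,\eta)$ such that
\[v\in\fg(O)\cap T_N\Omega,\qquad \eta\in\Hom(L,\Lambda)/\End L,\qquad
v+\nabla\eta\in E_t^{-1}\End L .\]
The last condition says that the first order deformation
$(N+\epsilon v,(1+\epsilon\eta)L)$ is still stable under $E_t\nabla$.

By the parametrisation $L(t,N,\cG)$, the image $\cI$ of $\cT$ in the
$\K$-vector space $T_N\Omega$ has full rank $2\gamma$. The kernel of
$\cT\to\cI$ has rank $\delta$. Indeed, in a horizontal basis at $t_a$ adapted
to $\cG^a$, it is spanned by the constant elementary matrices in the positions
$(i,j)$ with $\lambda^a_i>\lambda^a_j$.

\begin{lemma}\label{lem:dual}
The dual $\cI^\vee=\{v\in T_N\Omega:\omega(v,\cI)\subset O\}$ is contained in
$\cI$.
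\end{lemma}

\begin{proof}
Let $\cR=M_d(O[u,1/uE_t])$. For $x,y\in\cR$, let $\langle x,y\rangle\in O$ be
the sum of the residues of $\tr(xy)\,du/u$ at finite distance. For this pairing
$\nabla$ is skew-adjoint. If $L_1,L_2\in\{L,\Lambda\}$, the quotient
$\cR/\Hom(L_1,L_2)$ has no $z$-torsion, and the orthogonal of $\Hom(L_1,L_2)$
is $u\Hom(L_2,L_1)$.

Put $\mathcal C=\{\psi\in\End\Lambda:\psi(0)\in T_N\Omega\}$, and consider
\[\beta:\mathcal C\oplus\Hom(L,\Lambda)\to\cR/E_t^{-1}\End L,\qquad
(\psi,\eta)\mapsto\psi+\nabla\eta .\]
Since $N$ is nilpotent and $\Q\subset O$, the operator $\nabla$ is bijective on
$u\End\Lambda$. Therefore $\cI$ is the set of all $\psi(0)$ for
$(\psi,\eta)\in\ker\beta$.

Let $[b,N]\in\cI^\vee$, with $b\in\fg(\K)$. The linear form
$\langle b,\psi\rangle=\tr(b\psi(0))$ is integral on $\ker\beta$. For large
$n$, this form and $\beta$ both factor through the quotient of the two summands
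by $(uE_t)^n\End\Lambda$. That quotient is finite free over $O$, and the image
of $\ker\beta$ is a direct summand of it. So our form is the sum of an integral
form and of a form which factors through $\beta$. In other words, there are
$x,y\in\cR$ and $a\in uE_t\End(L)_\K$ such that
\[\langle b,\psi\rangle=\langle x,\psi\rangle+\langle y,\eta\rangle
+\langle a,\psi+\nabla\eta\rangle\qquad\text{for all }(\psi,\eta).\]
Varying $\psi$ and $\eta$ separately, we get
\[a+x\in\End(\Lambda)_\K,\qquad[N,(a+x)(0)]=[N,b],\qquad
y-\nabla a\in u\Hom(\Lambda,L)_\K .\]

Now take $\psi=y+\nabla x$ and $\eta=-x$, which lie in $\cR$. The formula
$\psi=\nabla(a+x)+(y-\nabla a)$ shows that $\psi\in\End\Lambda$ and
$\psi(0)=[N,b]$. The formula $\eta=a-(a+x)$ shows that
$\eta\in\Hom(L,\Lambda)$. Finally $\psi+\nabla\eta=y=\nabla a+(y-\nabla a)$
lies in $\End L$, because $E_t\nabla$ preserves $\End L$. Thus
$(\psi,\eta)\in\ker\beta$, and $[N,b]\in\cI$.
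\end{proof}

\begin{prop}\label{prop:dim0}
Let $\cB$ be a smooth complex curve, with $\xi=0$. An irreducible subvariety
$Z$ of a fibre of $X_\cB\to\cB$ on which $N\in\fn$ has dimension at most
$\gamma+\delta$.
\end{prop}

\begin{proof}
Choose a resolution $X'\to X_\cB$ which dominates the blow-up of $Z$ and on
which $N$ lifts to a map $X'\to T^*(G/P)$. Then $\omega$ pulls back to a
regular form on $X'$. Let $Z'\subset X'$ be a prime divisor dominating $Z$. The
preimage of $\fn$ in $T^*(G/P)$ is the union of the conormal bundles of the
Schubert cells, which is isotropic. So $\omega$ restricts to zero on $Z'$.

Near a general point of $Z'$, take analytic coordinates $(z,y_1,y_2,\dots)$
such that $Z'=\{z=0\}$, and such that a local parameter of $\cB$ pulls back to
a power of $z$. By generic smoothness, we may suppose that the first $n=\dim Z$
vectors $\partial/\partial y_i$ map to a basis of the tangent space of $Z$. The
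$z$-axis is an $O$-point as above. Along it, these vectors give
$v_1,\dots,v_n\in\cT$ which are independent modulo $z$ and whose images in
$\cI$ pair into $zO$ under $\omega$.

The images of the $v_i$ in $\cI/z\cI$ span a space of dimension
$n'\geq n-\delta$. So the images of $n'$ of them span a direct summand $\cI_1$
of $\cI$ with $\omega(\cI_1,\cI_1)\subset zO$. For $v\in\cI_1$, the form
$z^{-1}\omega(v,\cdot)$ on $\cI_1$ extends to an integral form on $\cI$. By
Lemma~\ref{lem:dual}, the extension is $\omega(v',\cdot)$ with $v'\in\cI$. Then
$v-zv'\in\cI\cap\cI_1^\perp$. Modulo $z$, the module $\cI_1$ is thus contained
in $\cI\cap\cI_1^\perp$, which has rank $2\gamma-n'$. Hence $n'\leq\gamma$.
\end{proof}

\subsubsection*{Third step: making $N$ triangular}

\begin{prop}\label{prop:tri}
Suppose that $x_\mu\in X(\Q)$, or that the weights are regular and
$x_\mu\in X(\F_p)$ with $p>er$. Then, over some field of characteristic $0$,
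there are $t$, $\cG$ and $N\in\overline\Omega\cap\fn$ such that
$L(t,N,\cG)\in Q_\mu$.
\end{prop}

\begin{proof}
In the second case, take $\cB=\A^e_\Z$ and $\kappa=\F_p$. In the first, take
$\kappa=\C$, and take for $\cB$ a smooth curve mapping to $X_\C$, passing
through $x_\mu$, on which the $t_a$ are generically distinct and non-zero. In
both cases $x_\mu$ is a closed point of $X_\cB$. By
Propositions~\ref{prop:dim} and~\ref{prop:dim0}, the locus $N\in\fn$ in its
fibre has dimension at most $\gamma+\delta$.

Give the entry $N_{ij}$ the degree $i-j$. By \eqref{eq:half}, the coordinate
ring of $\overline\Omega\cap\fn^-$ over $\kappa$ has dimension $\gamma$, and it
is positively graded. So there are homogeneous polynomials
$q_1,\dots,q_\gamma$ in the $N_{ij}$, $i>j$, whose only common zero on
$\overline\Omega\cap\fn^-$ is $0$. If $\kappa=\F_p$, lift them to homogeneous
polynomials over $\Z$. Let $Z$ be an irreducible component through $x_\mu$ of
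their zero locus in $X_\cB$. By Krull's theorem,
\[\dim_{x_\mu}Z\geq\dim\cB+\gamma+\delta .\]

We claim that $N\in\fn$ on $Z$. Let $v$ be a discrete valuation of the function
field of $Z$ centred at $x_\mu$. All entries of $N$ have positive valuation.
Suppose that some entry below the diagonal is non-zero. In a finite extension,
choose $s$ with $v(s)=\min_{i>j}v(N_{ij})/(i-j)>0$. The matrix
$(s^{j-i}N_{ij})$ is conjugate to $N$ and integral. Its reduction is a non-zero
point of $\overline\Omega\cap\fn^-$ at which all the $q_l$ vanish, a
contradiction. So $N$ is upper triangular, and being nilpotent it lies in
$\fn$.

The fibre of $Z\to\cB$ through $x_\mu$ therefore has dimension at most
$\gamma+\delta$. It follows that $Z$ dominates $\cB$. Its generic point has the
required properties, since the condition $L\in Q_\mu$ is open.
\end{proof}

\subsubsection*{End of the proof}

We show that the conclusion of Proposition~\ref{prop:tri} implies $\LR$. Work
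over an algebraically closed field, and choose a flag $\cF$ of type $\mathbf d$
with $N\cF_j\subset\cF_{j-1}$. The group $B$ preserves $\fn$ and $Q_\mu$. By
the Bruhat decomposition, we may therefore assume that $\cF$ is split by a
partition of the basis $(\varepsilon_i)$ into subsets of sizes
$d_1,\dots,d_m$. Let $\xi$ be a general diagonal matrix which is constant on
these subsets. Then $L(t,N+\xi,\cG)\in Q_\mu$. The matrix $N+\xi$ is
semi-simple and upper triangular, hence conjugate to $\xi$ \emph{under $B$}. So
$L(t,\xi,\cG')\in Q_\mu$ for some $\cG'$.

Under the centraliser of $\xi$, which is a permutation conjugate of $M$, the
highest weight vector of $\Sigma_\mu$ generates the irreducible representation
of highest weight $\mu$. By Lemma~\ref{lem:det}, this representation occurs in
$\Pi$. This is $\LR$.

For regular weights, Theorem~\ref{theo:main} now follows from
Lemma~\ref{lem:point}. In general, fix $d,e,r$. There are finitely many data
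$((\lambda^a),\mathbf d,\mu)$. For each of those which violate $\LR$, we have
just seen that $x_\mu\notin X(\Q)$. As $X$ is closed, $x_\mu\in X(\F_p)$ then
holds for only finitely many $p$. Take $p_0$ larger than all these primes, and
apply Lemma~\ref{lem:point}. \qed

\subsubsection*{Remarks}

Take $e=1$ and $F=\Q_p$. The pair $h=(0,3,6,9)$, $\iota=(2,2,7,7)$ satisfies
\eqref{eq:CS}. It also satisfies the conclusion of Theorem~\ref{theo:all} for
$\mathbf d=(3,1)$, since $(2,4,7)$ interlaces both tuples. But no $\iota_j$
lies in $[3,6]$, so Theorem~\ref{theo:main} forces $N$ to have rank at least
$2$.

Our results also exclude some tame inertia weights when nothing is known about
$N$. The pair $h=(0,0,0,4)$, $\iota=(1,1,1,1)$ satisfies \eqref{eq:CS}, but it
never occurs for $p\geq7$. Indeed, $\mathrm{Sym}^4$ does not contain the
determinant of $\GL_2\times\GL_1\times\GL_1$, so Theorem~\ref{theo:all} forces
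$N^3\neq0$. The slopes would then be $s,s+1,s+2,s+3$ with $s\geq0$, and their
sum would exceed $4$.

\begin{question}
Does Theorem~\ref{theo:main} hold for irregular weights as soon as $er<p-1$?
\end{question}

It would be enough to prove Proposition~\ref{prop:dim0} in mixed
characteristic. The main obstacle is that $Z'\to Z$ could then be inseparable.

\section{Representations with prescribed invariants}\label{sec:examples}

We prove Theorem~\ref{theo:converse}. One implication is
Theorem~\ref{theo:main}, so we assume $\LR$. We first show that $x_\mu$ lies on
our degeneration (\S\ref{subsec:collide}). We then solve equation
\eqref{eq:frob} in characteristic $p$ (\S\ref{subsec:modp}), and finally lift
the solution (\S\ref{subsec:lift}).

\subsection{Collisions of lattices}\label{subsec:collide}

Determinants of the kind used in the next proof appear in the work of Howe, Tan
and Willenbring \cite{HTW}.

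\begin{lemma}\label{lem:collide}
Let $\beta^0,\dots,\beta^n,\nu$ be partitions such that $\Sigma_\nu$ occurs in
$\bigotimes_a\Sigma_{\beta^a}$. There are distinct $t_a\in\C$ and
$g_a\in G(\C)$ such that $\bigcap_ag_a(u-t_a)^{\beta^a}\Lambda\in Q_\nu$.
\end{lemma}

\begin{proof}
It suffices to show that if $\Sigma_\nu\subset\Sigma_\alpha\otimes\Sigma_\beta$,
then $u^\alpha\Lambda\cap g(u-1)^\beta\Lambda\in Q_\nu$ for some $g$. Indeed,
take $\beta=\beta^0$ and a suitable
$\Sigma_\alpha\subset\bigotimes_{a\geq1}\Sigma_{\beta^a}$. By induction and
\eqref{eq:scale}, $u^\alpha\Lambda$ is a limit of intersections of the required
kind for $\beta^1,\dots,\beta^n$, and $Q_\nu$ is open.

Let $R$ be the space of polynomials of degree $<\nu_1$. Give
$\bigwedge(\C^d\otimes R)$ the bilinear form for which the monomials in the
$u^j\varepsilon_i$ are orthonormal. The transpose of $\partial$ on $R$ is
$\mathsf f=\sum_jj\,\mathsf f_j$, where the $\mathsf f_j:u^{j-1}\mapsto u^j$
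are the Chevalley lowering operators of $\mathfrak{gl}(R)$. By Taylor's
formula, the determinant of
$\Lambda_{<\nu}\to\Lambda/u^\alpha\Lambda\oplus\Lambda/g(u-1)^\beta\Lambda$ is,
up to sign,
\[\Delta(g)=\bigl\langle w_\alpha\wedge({}^tg^{-1}\otimes\exp\mathsf f)\,
w_\beta,\ w_\nu\bigr\rangle .\]
We must show that $\Delta\neq0$.

By skew Howe duality,
$\bigwedge(\C^d\otimes R)=\bigoplus_\alpha\Sigma_\alpha\otimes R_{\alpha'}$,
where $R_{\alpha'}$ is the irreducible representation of $\GL(R)$ attached to
the conjugate partition. Here $w_\alpha=v_\alpha\otimes r_\alpha$ is a product
of highest weight vectors. The component of the exterior product from the
summands $\alpha,\beta$ to the summand $\nu$ has the form
$\sum_l\varphi_l\otimes\psi_l$, where $(\varphi_l)$ is a basis of
$\Hom_G(\Sigma_\alpha\otimes\Sigma_\beta,\Sigma_\nu)$ and $(\psi_l)$ is a basis
of $\Hom_{\GL(R)}(R_{\alpha'}\otimes R_{\beta'},R_{\nu'})$. Indeed, Schur--Weyl
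duality identifies these two spaces with the multiplicity space of the product
of Specht modules $S^\alpha\boxtimes S^\beta$ in $S^\nu$ and with its dual, and
the component with a non-zero multiple of the canonical tensor. Thus
\[\Delta(g)=\sum_l
\langle\varphi_l(v_\alpha\otimes{}^tg^{-1}v_\beta),v_\nu\rangle\,
\langle\psi_l(r_\alpha\otimes\exp(\mathsf f)r_\beta),r_\nu\rangle .\]

By \cite{PRV}, the map
$\psi\mapsto\langle\psi(r_\alpha\otimes\cdot),r_\nu\rangle$ is an isomorphism
onto the space of linear forms on $R_{\beta'}$ which are supported on the
weight $\nu'-\alpha'$ and vanish on
$R^0=\sum_j\mathsf f_j^{\alpha'_j-\alpha'_{j+1}+1}R_{\beta'}$. The same
statement for $G$ shows that the first factors above are linearly independent
functions of $g$. It remains to see that one of the second factors is non-zero.

We use two properties of the canonical basis of $R_{\beta'}$
\cite[Th.~14.3.2, 14.4.11, 14.4.13]{Lu}. First, each
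$\mathsf f_j^nR_{\beta'}$ is spanned by a part of this basis, and hence so is
$R^0$. Our space of linear forms is non-zero, so it contains a coordinate
function. Second, every monomial in the $\mathsf f_j$ sends $r_\beta$ to a
vector with non-negative coordinates. These vectors span $R_{\beta'}$, and all
of them occur in $\exp(\mathsf f)r_\beta$ with positive coefficients. So every
coordinate of $\exp(\mathsf f)r_\beta$ is positive.
\end{proof}

\begin{prop}\label{prop:member}
Let the weights be regular and satisfy $\LR$. Let $t_1,\dots,t_e$ be distinct
non-zero elements of the maximal ideal of $\O_F$, and let $X_t$ be the
corresponding scheme $X_\cB$ over $\cB=\operatorname{Spec}\O_F$, with $\xi=0$.
Then $x_\mu$ lies in the special fibre of $X_t$.
\end{prop}

\begin{proof}
Let $\tau$ be a permutation of $\mu$, dominant for $M$, such that
$\Sigma^M_\tau\subset\Pi|_M$. Let $\xi_1\gg\dots\gg\xi_m\geq0$ be integers, and
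view $\xi$ as a partition in which $\xi_j$ is repeated $d_j$ times. By the
Borel--Weil--Bott theorem on $G/P$, we have
$\Sigma_{\xi+\tau}\subset\Sigma_\xi\otimes\Pi$. Apply Lemma~\ref{lem:collide}
and translate $u$. We get distinct non-zero $t'_a\in\C$ and a lattice
\[L'=g_0u^\xi\Lambda\cap\bigcap_ag_a(u-t'_a)^{\lambda^a}\Lambda
\in Q_{\xi+\tau}.\]
The $B$-orbit of $u^\xi\Lambda$ is open in its $G$-orbit, and $Q_{\xi+\tau}$ is
open and $B$-stable. So we may take $g_0=1$. Then $u^{-\xi}L'$ has the form
$L(t',\xi,\cG)$, and it lies in $Q_\tau$.

Let $\tilde X$ be the scheme $X_\cB$ for $\cB=\A^e\times\A^m$. The scaling in
\eqref{eq:scale}, with $\nu=\tau$, multiplies $t'$ by $s$ and fixes $N=\xi$. So
the fibre of $\tilde X$ at $(0,\xi)$ contains $(\xi,u^\tau\Lambda)$. Our $\xi$
are Zariski dense in $\A^m$, so this remains true for $\xi=0$. After a
permutation, we get $x_\mu\in\tilde X$ in characteristic $0$.

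Now form $\tilde X$ over $\O_F$. Being closed, it contains $x_\mu$ in its
special fibre. Impose the $e+m$ equations which fix $t$ and set $\xi=0$. Every
component through $x_\mu$ of the resulting scheme has dimension at least
$1+2\gamma+\delta$. By Proposition~\ref{prop:dim}, it is not contained in the
special fibre. It is therefore equal to $X_t$.
\end{proof}

\subsection{The Frobenius equation in characteristic $p$}\label{subsec:modp}

Let $\kappa=\bar\F_p$, $O=\kappa[[z]]$ and $\K=\kappa((z))$. On $Q_\mu$ we view
$\Theta$ as a matrix, using the canonical basis. It vanishes at $x_\mu$. The
hypothesis $\mu_j-\mu_{j+1}\geq2e(d-1)$ is used only in the next lemma.

\begin{lemma}\label{lem:arc}
In the situation of Proposition~\ref{prop:member}, there are $L\in Q_\mu(O)$
reducing to $u^\mu\Lambda$, and $\Theta_0\in z\fg(O)\cap\Omega(\K)$, with the
following property. Every element of $z\fg(O)\cap\Omega(\K)$ is conjugate under
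$G(O)$ to a matrix $N$ such that $(N,L)\in X_t(O)$ and $\Theta(N,L)=\Theta_0$.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component through $x_\mu$ of $X_t\otimes\kappa$. It
has dimension $2\gamma+\delta$. By Proposition~\ref{prop:dim}, it is a
component of $\cY$, and $N,\Theta\in\Omega$ at its generic point. Choose an arc
$(N_0,L)\in Y(O)$ centred at $x_\mu$, whose generic point satisfies
$N,\Theta\in\Omega$ and lies on no other component of $\cY$. Put
$\Theta_0=\Theta(N_0,L)$ and $n=e(d-1)$.

Over $\K$, consider the Gérard--Levelt saturation
$L^\sharp=L+\nabla L+\dots+\nabla^{d-1}L$. It satisfies
$u^nL^\sharp\subset L\subset L^\sharp$, and it is stable under $\nabla$. Indeed,
for $x\in L$ the $\nabla^jx$ generate a free $\K[[u]]$-module of rank $\leq d$,
on whose reduction modulo $u$ the operator $\nabla$ is linear and cyclic. By
Nakayama's lemma, this module is generated by $x,\dots,\nabla^{d-1}x$.

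As in the proof of Proposition~\ref{prop:flag}, it follows that $L^\sharp$ is
graded and stable under $N_0$. Since flag varieties are proper, we can write
$L^\sharp=g_0u^\nu\Lambda$ with $g_0\in G(O)$ and $\nu$ a partition. The
inclusions $u^ng_0u^\nu\Lambda\subset L\subset g_0u^\nu\Lambda$ then hold over
$O$. Modulo $z$, they give $\nu_j\leq\mu_j\leq\nu_j+n$. Hence
$\nu_j-\nu_{j+1}\geq n$. In particular $N_0\in g_0\fn^-g_0^{-1}$. Moreover,
every $v\in g_0\fn^-g_0^{-1}$ satisfies
\[vL\subset vL^\sharp\subset u^nL^\sharp\subset L .\]
So adding $v$ to $N_0$ changes neither the condition $u^e\nabla L\subset L$ nor
the matrix $\Theta$.

Let $\cV$ be an irreducible component of $\Omega\cap\fn^-$ which contains
$g_0^{-1}N_0g_0$. The pairs $(g_0vg_0^{-1},L)$, for $v\in\cV_\K$, form an
irreducible family in $\cY$ through the generic point of our arc. They
therefore all lie in $Y$.

Finally, an element of $\Omega(\K)$ is conjugate under $G(\K)$ to an element of
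$\cV(\kappa)$. The variety $\cV$ is stable under the lower triangular group
$B^-$, and $G(\K)=G(O)B^-(\K)$. So the element is conjugate under $G(O)$ to
some $v\in\cV(\K)$. Take $N=g_0vg_0^{-1}$.
\end{proof}

\subsection{Lifting, and computation of the tame inertia weights}\label{subsec:lift}

Let $f=[k:\F_p]$. Take $F$ containing all conjugates of $K$. Then
$W_F=\prod_{s\in\Z/f}\O_F$, and $\phi$ shifts the factors. For each $s$, let
$X_s$ be the open part $L\in Q_\mu$ of the scheme $X_t$, where the $t_a$ are
the roots of the $s$-th component of $E$. If $A$ is the canonical basis matrix
of $L$, the matrix $C(0)$ of Proposition~\ref{prop:construct} is $\Theta$. So
\eqref{eq:frob} takes the form
\begin{equation}\label{eq:cycle}
N_s=c_s^{-1}\,g_s\,\Theta_{s-1}\,g_s^{-1}\qquad(s\in\Z/f)
\end{equation}
for certain units $c_s$. Let $\mathcal Z\subset\prod_s(X_s\times G)$ be the
closed subscheme defined by \eqref{eq:cycle}. Let $\mathcal Z^\circ$ be its
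open part on which all $N_s$ and $\Theta_s$ lie in $\Omega$.

The orbit $\Omega$ is smooth over $\O_F$ of relative dimension $2\gamma$. So
$\mathcal Z^\circ$ is locally defined by $2\gamma f$ equations, and its
dimension at any closed point of its special fibre is at least
$1+f(\delta+d^2)$. On the other hand, once the points of the $X_s$ are given,
each $g_s$ ranges over a coset of a centraliser of dimension $d^2-2\gamma$. So
the special fibre of $\mathcal Z^\circ$ has dimension at most $f(\delta+d^2)$.
Consequently $\mathcal Z^\circ[1/p]$ is dense in $\mathcal Z^\circ$.

Apply Lemma~\ref{lem:arc} to each $X_s$, obtaining $L_s$ and $\Theta_s$. Then
apply its conclusion for $X_s$ to the matrix $c_s^{-1}\Theta_{s-1}$. We get a
$\kappa[[z]]$-point of $\mathcal Z$ whose generic point is in
$\mathcal Z^\circ$, and whose closed point has the form $(x_\mu,\bar g_s)_s$.
This closed point is thus in the closure of $\mathcal Z^\circ[1/p]$. After
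enlarging $F$, it lifts to an $\O_F$-point of $\mathcal Z$ whose generic point
is in $\mathcal Z^\circ$.

Proposition~\ref{prop:construct} turns this point into a strongly divisible
module, and hence into a semi-stable representation $V$. Its Hodge--Tate
weights are $r-\lambda^a=h^a$, and its monodromy lies in $\Omega$. In a
normalised basis we have $\bar L=u^\mu\bar\Lambda$. This lattice is graded, so
it is given by a filtration of $\bar k^d$. Two filtrations can be split
simultaneously, so its graded pieces for any complete flag of $\bar k^d$ have
exponents a permutation of $\mu$. By Proposition~\ref{prop:flag}, the tame
inertia weights of $V$ are $er-\mu=\iota$. This proves
Theorem~\ref{theo:converse}. \qed

\medskip\noindent
{\it Remark.} Some hypothesis on $\iota$ is needed in
Theorem~\ref{theo:converse}. Take $K=\Q_p$, $h=(0,1,2)$ and $N^2\neq0$. The
Newton and Hodge polygons then coincide, so that $\iota=h$ by
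\cite[Th.~1.2]{CS}, although $(1,1,1)$ satisfies $\LR$ for
$\mathbf d=(1,1,1)$. We do not know whether the hypothesis can be dropped if
one only asks for $N$ to be of type $\mathbf d$.

\begin{thebibliography}{99}

\bibitem{Ba1} R.~Bartlett, \emph{Inertial and Hodge--Tate weights of
crystalline representations}, arXiv:1811.10260.

\bibitem{Ba2} R.~Bartlett, \emph{Degenerating products of flag varieties and
applications to the Breuil--M\'ezard conjecture}, arXiv:2108.04094.

\bibitem{BGK} B.~Bhatt, T.~Gee, M.~Kisin, \emph{Reduction modulo $p$ of
crystalline Galois representations via $\mu_p$-equivariance},
arXiv:2607.08660.

\bibitem{BM} C.~Breuil, A.~M\'ezard, \emph{Multiplicit\'es modulaires et
repr\'esentations de $\GL_2(\Z_p)$ et de $\mathrm{Gal}(\bar\Q_p/\Q_p)$ en
$\ell=p$}, Duke Math. J. 115 (2002).

\bibitem{Ca} X.~Caruso, \emph{Repr\'esentations semi-stables de torsion dans le
cas $er<p-1$}, J. reine angew. Math. 594 (2006).

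\bibitem{CS} X.~Caruso, D.~Savitt, \emph{Polygones de Hodge, de Newton et de
l'inertie mod\'er\'ee des repr\'esentations semi-stables}, Math. Ann. 343
(2009); arXiv:0801.3166.

\bibitem{CN} M.~Chen, S.~Nie, \emph{Connectedness of Kisin varieties associated
to absolutely irreducible Galois representations}, arXiv:2007.06861.

\bibitem{FL} J.-M.~Fontaine, G.~Laffaille, \emph{Construction de
repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem{HP} S.~Han, C.~Park, \emph{On families of strongly divisible modules
of rank 2}, arXiv:2503.03994.

\bibitem{HTW} R.~Howe, E.-C.~Tan, J.~Willenbring, \emph{A basis for the $\GL_n$
tensor product algebra}, Adv. Math. 196 (2005).

\bibitem{Ja} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory},
in Lie Theory, Progr. Math. 228, Birkh\"auser, 2004.

\bibitem{KT} A.~Knutson, T.~Tao, \emph{The honeycomb model of $\GL_n(\C)$
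tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12
(1999).

\bibitem{LLLM} D.~Le, B.~V.~Le Hung, B.~Levin, S.~Morra, \emph{Local models for
Galois deformation rings and applications}, Invent. Math. 231 (2023).

\bibitem{LWE} B.~Levin, C.~Wang-Erickson, \emph{A Harder--Narasimhan theory for
Kisin modules}, Algebr. Geom. 7 (2020).

\bibitem{Liu} T.~Liu, \emph{On lattices in semi-stable representations: a proof
of a conjecture of Breuil}, Compos. Math. 144 (2008).

\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math.
110, Birkh\"auser, 1993.

\bibitem{Pa} C.~Park, \emph{Reduction modulo $p$ of certain semi-stable
representations}, arXiv:1404.2362.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao, V.~S.~Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. 85 (1967).

\end{thebibliography}

\end{document}
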